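\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lterm}{\ell^{\mathrm{term}}}
\DeclareMathOperator{\mld}{mld}
\begin{document}
\title{The smallest weight of a canonical or terminal weighted blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the sharp bound on the smallest weight of a weighted blowup of affine space with canonical singularities, in every dimension, and the asymptotically sharp bounds for terminal and for $\eps$-log canonical singularities. As a corollary we obtain the optimal constant in the Birkar--Shokurov conjecture for $1/q$-log canonical toric birational contractions to a smooth point.
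\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine how large the smallest weight of a weighted blowup of $\A^d$ can be when the blowup has mild singularities. The problem, which is due to Birkar, translates into one about lattice points, and almost all of our arguments take place in that setting. In~\S\ref{sec:ineq} we prove an inequality controlling what happens when the largest weights are deleted. It is applied in~\S\ref{sec:can} to canonical and $\eps$-log canonical blowups. Terminal blowups with large weights are constructed in~\S\ref{sec:examples}, and in~\S\ref{sec:term} we show that they are asymptotically optimal.

\subsection*{Weighted blowups}
We work over $\mathbb{C}$, and refer to~\cite{CLS11} for toric geometry. Let $d\geq2$, and let $n=(n_1,\ldots,n_d)\in\Z_{>0}^d$ be primitive, with $n_1\geq\ldots\geq n_d$. The \emph{weighted blowup} $X_n\to\A^d$ is given by the star subdivision of the cone $\R_{\geq0}^d$ at $n$. Its log discrepancy function is linear on each cone, and takes the value one at $n$ and at the standard basis vectors $\mathbf{e}_i$. Explicitly, it is
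\begin{equation}\label{eq:A}
A_n(v)=\sum_{i=1}^dv_i-V\min_i\frac{v_i}{n_i},\qquad\text{where }V:=n_1+\ldots+n_d-1.
\end{equation}
For $0<\eps\leq1$, the variety $X_n$ is $\eps$-log canonical ($\eps$-lc) if and only if $A_n\geq\eps$ on $\Z_{>0}^d$. The case $\eps=1$ is that of canonical singularities. It is terminal if and only if $A_n>1$ on $\Z_{>0}^d\setminus\{n\}$. We write $\ell(d,\eps)$ for the supremum of $n_d$ over all $\eps$-lc weighted blowups of $\A^d$, and $\lterm(d)$ for the supremum over the terminal ones.

\subsection*{Birkar's question}
Birkar asked whether these numbers are finite. Chen~\cite{Che19} proved that they are when $d\leq3$, and Sankaran and Santos~\cite{SS21} gave a non-effective proof for all $d$. Exact values are known in low dimensions. Kawakita~\cite{Kaw01} showed that $\lterm(3)=1$, and the canonical weighted blowups of $\A^3$ were classified by Kudryavtsev~\cite{Kud15}. From the classification of empty $4$-simplices, Sankaran and Santos deduced that $\lterm(4)=32$, attained only by $(102,71,41,32)$.

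The question is a special case of a conjecture of Birkar and Shokurov on log canonical thresholds of hyperplane sections~\cite[Conjecture~1.27]{Bir25}, for which a proof in characteristic zero appears in the preprint~\cite{Ope26}. The best general bound that we know of comes from Ambro's effective solution of the toric case~\cite[Theorem~1.1]{Amb25}:
\begin{equation}\label{eq:ambro}
\ell(d,\eps)\leq\eps^{-2^{d-1}}\prod_{i=1}^di^{2^{i-1}}.
\end{equation}
For example, it gives $\ell(4,1)\leq21{,}233{,}664$.

\subsection*{Canonical and $\eps$-log canonical blowups}
Let $t_1=1$ and $t_{i+1}=t_i(t_i+1)$, so that $s_i:=t_i+1$ is the Sylvester sequence $2,3,7,43,\ldots$. We prove in Theorem~\ref{thm:blowups} that
$$\ell(d,1)=t_{d-1}(2t_{d-1}-1),$$
and that for $d\geq3$ exactly one blowup attains this value. The same theorem shows that $\ell(d,\eps)\sim2\eps^{-2^{d-1}}$ as $\eps\to0$. Thus the exponent in~\eqref{eq:ambro} is correct, and the true leading constant is $2$ in every dimension. Corollary~\ref{cor:lct} gives the corresponding sharp form of the Birkar--Shokurov conjecture.

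\subsection*{Terminal blowups}
The four-dimensional extremal example turns out to be the first member of an infinite sequence. Theorems~\ref{thm:examples} and~\ref{thm:terminal} give
$$t_{d-1}^2-s_{d-2}-1\leq\lterm(d)\leq(1+o(1))\,t_{d-1}^2,$$
where the lower bound holds for all $d\geq4$ and the upper bound as $d\to\infty$. Passing from canonical to terminal singularities therefore asymptotically halves the bound. The first few values are given in Table~\ref{tab:values}.

\begin{table}[tb]
\centering
\caption{The largest possible smallest weight of a canonical or terminal weighted blowup of $\A^d$.}
\label{tab:values}
\begin{tabular}{rcccc}
\toprule
Dimension $d$&$3$&$4$&$5$&$6$\\
\midrule
Canonical&$6$&$66$&$3486$&$6521466$\\
Terminal&$1$&$32$&$\geq1756$&$\geq3261592$\\
\bottomrule
\end{tabular}
\end{table}

\section{Inequalities for the weights}\label{sec:ineq}
Our inductions require real weights. In~\S\ref{sec:term} we shall also need to attach a coefficient to each coordinate, so we allow for this from the start.

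\begin{definition}
Let $d\geq1$, and let $n,b\in\R_{>0}^d$ satisfy $V:=\sum b_in_i-1>0$. For $v\in\R_{\geq0}^d$ put $\mu(v):=\min_iv_i/n_i$ and
$$A_{n,b}(v):=\sum_{i=1}^db_iv_i-V\mu(v)=\sum_{i=1}^db_i\big(v_i-\mu(v)n_i\big)+\mu(v).$$
Let $\mld(n,b)$ be the infimum of $A_{n,b}$ on $\Z_{>0}^d$. We write $n^{(j)}:=(n_{j+1},\ldots,n_d)$, similarly $b^{(j)}$, and $V_j:=\sum_{i>j}b_in_i-1$. When $b=(1,\ldots,1)$ we omit it, in agreement with~\eqref{eq:A}.
\end{definition}

The function $A_{n,b}$ is sublinear (that is, convex and positively homogeneous), and is positive on $\R_{>0}^d$. If $d=1$ then $\mld(n,b)=1/n_1$. If $\varphi$ is any sublinear function on $\R_{\geq0}^d$ then, by writing $v=\mu(v)n+\sum(v_i-\mu(v)n_i)\mathbf{e}_i$, we see that
\begin{equation}\label{eq:compare}
\varphi(n)\leq1\text{ and }\varphi(\mathbf{e}_i)\leq1\text{ for all }i\quad\Longrightarrow\quad\varphi\leq A_n.
\end{equation}

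The next result is our main tool. Projecting away the largest weight is a step in Chen's proof for $d=3$~\cite{Che19}. The approximation argument is of the kind that Hensley~\cite{Hen83} and Averkov~\cite{Ave12} used for simplices with interior lattice points.

\begin{prop}\label{prop:delete}
Suppose that $0<\eps\leq\mld(n,b)$, that $b_in_i>1$ for all $i$, and that the $b_i$ are integer multiples of some real number $\gamma\geq\eps$. Then
$$\mld\big(n^{(j)},b^{(j)}\big)\geq\eps\prod_{i=1}^j\frac{\eps n_i}{V}\qquad\text{for }1\leq j\leq d-1.$$
\end{prop}
\begin{proof}
Put $p_i=n_i/V$. Since $b_in_i<V$ we have $\eps p_i<\eps/b_i\leq1$. Let $w=(w_{j+1},\ldots,w_d)$ be a vector of positive integers, and set
$$W=\sum_{i>j}b_iw_i,\qquad\tau=\min_{i>j}\frac{w_i}{p_i},\qquad\alpha=A_{n^{(j)},b^{(j)}}(w)=W-\tau\Big(1-\sum_{i\leq j}b_ip_i\Big)>0.$$
Assume for a contradiction that $\alpha<\eps^{j+1}p_1\cdots p_j$. In the variables $v_1,\ldots,v_j,c$, put $k=\sum_{i\leq j}b_iv_i+cW$ and consider the linear forms
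$$\frac{v_1}{p_1}-k,\quad\ldots,\quad\frac{v_j}{p_j}-k,\quad c\tau-k.$$
Their matrix is the difference of a diagonal matrix and a matrix of rank one. Its determinant is
$$\frac{\tau}{p_1\cdots p_j}\Big(1-\sum_{i\leq j}b_ip_i-\frac{W}{\tau}\Big)=-\frac{\alpha}{p_1\cdots p_j}.$$
By Minkowski's convex body theorem there is a non-zero integer point at which all $j+1$ forms have absolute value less than $\eps$. Changing sign, we may assume that $k\geq0$.

If $k=0$ then $|v_i|<\eps p_i<1$, so every $v_i$ vanishes, and then so does $c$. Hence $k>0$, and so $k\geq\gamma\geq\eps$. Now $v_i/p_i>k-\eps\geq0$ and $c\tau>k-\eps\geq0$. Thus $z=(v_1,\ldots,v_j,cw)$ lies in $\Z_{>0}^d$, and
$$A_{n,b}(z)=k-\min\{v_1/p_1,\ldots,v_j/p_j,c\tau\}<\eps,$$
a contradiction.
\end{proof}

We shall compare these products with the following Sylvester-type sequences, which also occur in~\cite{Amb16}.

\begin{definition}
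For real $q\geq1$ define $u_i=u_i(q)$ by $u_1:=q$ and $u_{i+1}:=u_i(u_i+1)$. In particular $t_i=u_i(1)$. For $d\geq2$, we call the pair $(d,q)$ \emph{admissible} if $q=1$, or $q\geq2$, or $d\geq6$.
\end{definition}

By induction we have
\begin{equation}\label{eq:u}
\prod_{i=1}^j(u_i+1)=\frac{u_{j+1}}{q},\qquad\sum_{i=1}^j\frac1{u_i+1}=\frac1q-\frac1{u_{j+1}},\qquad u_i\big(u_{j+1}(q)\big)=u_{i+j}(q).
\end{equation}
Each $u_i$ is a polynomial in $q$ with non-negative coefficients and no constant term, so
\begin{equation}\label{eq:scale}
u_i(q')\leq\frac{q'}{q}\,u_i(q)\qquad\text{for }1\leq q'\leq q.
\end{equation}

The next lemma is a form of the classical Tomi\'c--Weyl inequality. Its use for Sylvester-type bounds follows Soundararajan~\cite{Sou05}; related optimisation problems are solved in~\cite{AKN15}. For $c,x>0$ put $\delta(c,x):=c-x-x\log(c/x)$, and put $\delta(c,0):=c$. Then $\delta(c,x)\geq0$, with equality only if $x=c$.

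\begin{lemma}\label{lem:abel}
Let $x_1\geq\ldots\geq x_j\geq0$ and $c_1,\ldots,c_j>0$ satisfy $x_1\cdots x_l\leq c_1\cdots c_l$ for all $l\leq j$. Then $\sum(c_i-x_i)\geq\sum\delta(c_i,x_i)$.
\end{lemma}
\begin{proof}
We may discard the indices with $x_i=0$. The partial sums of the numbers $\log(c_i/x_i)$ are non-negative, so summation by parts gives $\sum x_i\log(c_i/x_i)\geq0$.
\end{proof}

Given $q$ and a sequence $x_1,x_2,\ldots$, we write
\begin{equation}\label{eq:er}
\eps_j:=\frac{x_1\cdots x_j}{q},\qquad r_j:=\frac1q-x_1-\ldots-x_j,\qquad\text{so that }\eps_0=r_0=\frac1q.
\end{equation}

\begin{lemma}\label{lem:numerical}
Let $(d,q)$ be admissible with $d\geq3$, let $u=u_{d-1}(q)$, and let $x_1\geq\ldots\geq x_{d-2}>0$. Suppose that
$$\eps_j<\frac1{u_{j+1}}\quad\text{and}\quad(d-j+1-\eps_{j-1})x_j\geq r_{j-1}\qquad\text{for }1\leq j\leq d-2.$$
Then
$$\eps_{d-2}r_{d-2}>\frac{2-\eps_{d-2}}{u(2u-1)}>\frac1{u^2}.$$
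\end{lemma}
\begin{proof}
The second inequality holds because $\eps_{d-2}<1/u$. For the first, put $e_j=u_{j+1}\eps_j$ and $h_j=u_{j+1}e_jr_j$, so that $e_0=h_0=1$. For $j\geq1$ we have $0<e_j<1$, and we put $g_j=u_je_j$.

Apply Lemma~\ref{lem:abel} with $c_i=1/(u_i+1)$ for $i<j$, and $c_j=e_j/(u_j+1)$. This gives $r_j\geq1/u_j-e_j/(u_j+1)$, or equivalently
\begin{equation}\label{eq:h}
h_j\geq1+(1-e_j)(g_j-1).
\end{equation}
In particular $h_j\geq\min\{1,g_j\}$. The lower bound on $x_j$ becomes
\begin{equation}\label{eq:g}
g_j\geq\frac{u_j+1}{d-j+1-\eps_{j-1}}\,h_{j-1}.
\end{equation}
The required inequality reads $(h_{d-2}-1)(2u-1)>1-e_{d-2}$. By~\eqref{eq:h} it holds if $g_{d-2}>1+1/(2u-1)$. When $(d,q)=(3,1)$ the hypotheses give $1/2\leq x_1<1/2$, so this case does not occur. In all other cases $u\geq6$, and it is enough to show that $g_{d-2}>12/11$.

\begin{description}
\item[$d=3$, $q\geq2$]
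By~\eqref{eq:g}, $g_1\geq q(q+1)/(3q-1)\geq6/5$.

\item[$d\geq4$ and $q\geq2$, or $d\geq6$]
Put $f_j=(u_j+1)/(d-j+1)$. Then $g_1\geq f_1$ and $g_j\geq f_j\min\{1,g_{j-1}\}$. Since the $f_j$ increase,
$$g_{d-2}\geq\min_lf_l\cdots f_{d-2}=\min\{f_{d-2},\,f_1\cdots f_{d-2}\}.$$
Here $f_{d-2}\geq7/3$. The product $f_1\cdots f_{d-2}=\frac2{d!}\prod_{i\leq d-2}(u_i+1)$ increases with $q$ and with $d$. It equals $7/4$ at $(d,q)=(4,2)$, and exceeds $5$ at $(6,1)$.

\item[$d=5$, $q=1$]
We obtain in turn $e_1=g_1\geq1/2$, $h_1\geq3/4$, $g_2\geq9/16$, $h_2\geq9/16$, and $g_3\geq21/16$.

\item[$d=4$, $q=1$]
Here $g_2=12\eps_2$, so we may assume that $\eps_2\leq1/11$, and we verify the conclusion directly. We have $1/3\leq x_1<1/2$ and $\eps_2\geq x_1(1-x_1)/(3-x_1)$. This lower bound increases with $x_1$. It equals $1/12$ at $x_1=1/3$, and $6/65>1/11$ at $x_1=2/5$. Hence $\eps_2\geq1/12$ and $x_1<2/5$. Lemma~\ref{lem:abel} with $c=(2/5,5/22)$ gives $r_2\geq41/110>4/11$. Thus $\eps_2r_2>2/66$, as required.\qedhere
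\end{description}
\end{proof}

\section{Canonical and $\eps$-log canonical weighted blowups}\label{sec:can}
We first describe the extremal weights. For a positive integer $q$, put $u=u_{d-1}(q)$, $L=u(4u^2-1)$, and
$$n^*=n^*(d,q):=\Big(\frac{L}{u_1+1},\ldots,\frac{L}{u_{d-2}+1},\frac{L}{2u-1},\frac{L}{2u+1}\Big).$$
The smallest entry is $u(2u-1)$.

\begin{lemma}\label{lem:extremal}
We have $\mld(n^*)=1/q$, and $n^*/q$ is a primitive integer vector.
\end{lemma}
\begin{proof}
By~\eqref{eq:u} the entries of $n^*$ are integers divisible by $q$, with sum $L/q-L/u+4u^2=L/q+1$. Hence $V=L/q$, and
\begin{equation}\label{eq:Astar}
qA_{n^*}(v)=q\sum v_i-\min\big\{(u_1+1)v_1,\ldots,(u_{d-2}+1)v_{d-2},(2u-1)v_{d-1},(2u+1)v_d\big\}.
\end{equation}
On $\Z_{>0}^d$ this is both positive and an integer. It equals one at $n^*/q$, which must therefore be primitive.
\end{proof}

\begin{thm}\label{thm:main}
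Let $(d,q)$ be admissible and $u=u_{d-1}(q)$. If the real numbers $n_1\geq\ldots\geq n_d>1$ satisfy $\mld(n)\geq1/q$, then
$$n_d\leq u(2u-1).$$
If $q$ is an integer then equality holds only for $n=n^*(d,q)$.
\end{thm}
\begin{proof}
Put $x_i=n_i/(qV)$. In the notation~\eqref{eq:er} we have $r_j=V_j/(qV)$, and Proposition~\ref{prop:delete} gives $\mld(n^{(j)})\geq\eps_j$ for $0\leq j\leq d-1$. Evaluating $A_{n^{(j-1)}}$ at $(1,\ldots,1)$ we obtain
\begin{equation}\label{eq:ones}
(d-j+1-\eps_{j-1})x_j\geq r_{j-1}\qquad\text{for }1\leq j\leq d-1.
\end{equation}
In particular,
\begin{equation}\label{eq:last}
\frac1{n_d}=\mld\big(n^{(d-1)}\big)\geq\eps_{d-1}\geq\frac{\eps_{d-2}r_{d-2}}{2-\eps_{d-2}}.
\end{equation}

We argue by induction on $d$. When $d=2$,~\eqref{eq:last} says that $n_2\leq q(2q-1)$. Equality forces $q>1$ and $x_1=1/(2q-1)$. Then $V=n_1+n_2-1$ gives $V=4q^2-1$, and so $n=n^*$.

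Let $d\geq3$. If $\eps_j<1/u_{j+1}$ for all $1\leq j\leq d-2$, then~\eqref{eq:ones},~\eqref{eq:last}, and Lemma~\ref{lem:numerical} give $n_d<u(2u-1)$. Otherwise $\eps_j\geq1/q'$ for some such $j$, where $q'=u_{j+1}\geq2$. The pair $(d-j,q')$ is admissible and $u_{d-j-1}(q')=u$, so the bound follows by applying the inductive hypothesis to $n^{(j)}$.

Suppose finally that $q$ is an integer and that equality holds. Then $n^{(j)}=n^*(d-j,q')$, so $q'V_j=L$, and Lemma~\ref{lem:extremal} forces $\eps_j=1/q'$. For $i>j$ we have $x_i=q'r_jn_i/L$, and hence $\eps_{d-1}=(q'r_j)^{d-1-j}/n_d$ by~\eqref{eq:u}. Thus $r_j\leq1/q'$ by~\eqref{eq:last}. We may take $j$ to be minimal, so that Lemma~\ref{lem:abel} applies with $c_i=1/(u_i+1)$. It gives $0\geq r_j-1/q'\geq\sum_{i\leq j}\delta(c_i,x_i)$. Therefore $x_i=c_i$ for $i\leq j$, and $qV=V_j/r_j=L$. That is, $n=n^*(d,q)$.
\end{proof}

\begin{thm}\label{thm:blowups}
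Let $d\geq2$.
\begin{enumerate}
\item
We have $\ell(d,1)=t_{d-1}(2t_{d-1}-1)$. If $d\geq3$ this is attained only by the weights $n^*(d,1)$.
\item
For every positive integer $q$, with $u=u_{d-1}(q)$,
$$\Big(1-\frac2q\Big)u(2u-1)<\ell(d,1/q)\leq u(2u-1).$$
In particular $\ell(d,\eps)\sim2\eps^{-2^{d-1}}$ as $\eps\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:extremal} and Theorem~\ref{thm:main}, only the lower bound in (ii) remains, and we may assume that $q\geq3$. Let $c$ be the largest even integer less than $q$, and put
$$v=\Big(\frac{2u}{u_1+1},\ldots,\frac{2u}{u_{d-2}+1},1,1\Big),\qquad n=v+\frac cq\,n^*.$$
The last two entries of $n$ are $1+m(2u\pm1)$, where $m=cu/q$ is even. They are coprime to their difference $2m$, so $n$ is primitive. By~\eqref{eq:Astar} we have $A_{n^*}(v)=1/q$, hence $A_{n^*}(n)\leq(c+1)/q\leq1$. Now~\eqref{eq:compare} gives $A_n\geq A_{n^*}$, so $X_n$ is $1/q$-lc. Its smallest weight exceeds $(c/q)u(2u-1)$, and $c\geq q-2$. The asymptotic formula follows because $\ell(d,\eps)$ is monotone in $\eps$, and $u$ is a monic polynomial in $q$ of degree $2^{d-2}$.
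\end{proof}

\begin{remark}
The extremal canonical weights are $(15,10,6)$ when $d=3$, and $(429,286,78,66)$ when $d=4$. The number $\ell(d,1)$ is also the largest Fano index of a canonical weighted projective space of dimension $d-1$, as conjectured by Wang~\cite{Wan23} and proved by Liu~\cite{Liu26}. We do not know how to deduce either result from the other.
\end{remark}

\subsection*{Thresholds of hyperplane sections}
Since Theorem~\ref{thm:main} allows real weights, it applies to any toric birational contraction to a smooth point. In this case it gives the optimal form of~\cite[Theorem~1.1]{Amb25}, with a general hyperplane in place of an invariant one.

\begin{cor}\label{cor:lct}
Let $d\geq2$ and $q\geq1$ be integers, $u=u_{d-1}(q)$, and $\gamma=1/(u(2u-1))$. Let $f\colon X\to\A^d$ be a projective toric birational morphism, and let $B$ be an invariant boundary such that $-(K_X+B)$ is $\R$-Cartier and $f$-nef. Suppose that all log discrepancies of $(X,B)$ over the origin are at least $1/q$. Then $(X,B+\gamma f^*H)$ is log canonical for a general hyperplane $H$ through the origin. For each $d$ and $q$ the constant $\gamma$ is optimal, even if $H$ may be any effective Cartier divisor through the origin.
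\end{cor}
\begin{proof}
The log discrepancy function $\varphi$ of $(X,B)$ is non-negative, satisfies $\varphi(\mathbf{e}_i)\leq1$, and is sublinear by nefness. Suppose that $\varphi(v)<\gamma\min v_i$ for some $v\in\R_{\geq0}^d$. Then a multiple $n$ of $v$ satisfies $\varphi(n)\leq1$ and $\min n_i>1/\gamma\geq1$. By~\eqref{eq:compare} we have $\mld(n)\geq1/q$, contradicting Theorem~\ref{thm:main}. Hence $\varphi(v)\geq\gamma\min v_i$ for all $v$.

Take a toric log resolution of $(X,B)$ and of the maximal ideal of the origin. The pullback of $H$ has multiplicity $\min v_i$ along the invariant divisor with primitive generator $v$, and its remaining part is a general member of a free linear system. Since $\gamma\leq1$, Bertini's theorem gives the first claim.

For the second, let $X$ be the blowup with weights $n^*/q$ and exceptional divisor $E$, and let $B=(1-1/q)E$. Then $\varphi=A_{n^*}$, so the hypotheses hold by Lemma~\ref{lem:extremal}. The log discrepancy of $E$ is $1/q$, and every $f^*H$ has multiplicity at least $1/(q\gamma)$ along $E$.
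\end{proof}

\subsection*{Blowups with coefficients}
The following variant of Theorem~\ref{thm:main} is needed in~\S\ref{sec:term}.

\begin{prop}\label{prop:coeffs}
Let $d\geq2$, and let $q\geq2$ be real. Let $b_1,\ldots,b_d\in(0,1]$ be integer multiples of some $\gamma\geq1/q$. Suppose that $b_in_i>1$ for all $i$, that $b_in_i\geq\sum_{l>i}b_ln_l$ for $i\leq d-2$, and that $n_{d-1}\geq n_d$. If $\mld(n,b)\geq1/q$ then
$$n_d\leq b_1\cdots b_{d-2}(b_{d-1}+b_d)\,u_{d-1}(q)^2.$$
\end{prop}
\begin{proof}
We use induction on $d$. Put $u=u_{d-1}(q)$, $x_i=b_in_i/(qV)$, and $\beta_j=b_1\cdots b_j$. In the notation~\eqref{eq:er} we have $r_j=V_j/(qV)$, and Proposition~\ref{prop:delete} gives $\mld(n^{(j)},b^{(j)})\geq\eps_j/\beta_j$.

Suppose that $\eps_j\geq1/u_{j+1}$ for some $1\leq j\leq d-2$, and put $q'=\beta_j/\eps_j$. Since $x_i<1/q\leq b_i$ we have $q\leq q'\leq\beta_ju_{j+1}$. Hence $u_{d-j-1}(q')\leq\beta_ju$ by~\eqref{eq:scale}. The result follows from the inductive hypothesis, because $\beta_j^2\leq\beta_j$.

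Otherwise $\eps_{d-2}r_{d-2}\geq1/u^2$. This is trivial for $d=2$. For $d\geq3$ it follows from Lemma~\ref{lem:numerical}, since our hypotheses give $x_j\geq x_{j+1}$ and $2x_j\geq r_{j-1}$ for $j\leq d-2$. As $(b_{d-1}+b_d)n_{d-1}\geq V_{d-2}$, we conclude that
$$\frac1{n_d}\geq\frac{\eps_{d-2}}{\beta_{d-2}}\cdot\frac{n_{d-1}}{qV}\geq\frac{\eps_{d-2}r_{d-2}}{\beta_{d-2}(b_{d-1}+b_d)}\geq\frac1{\beta_{d-2}(b_{d-1}+b_d)u^2}.$$
\end{proof}

\section{Terminal weighted blowups with large weights}\label{sec:examples}
The weights $n^*(d,1)$ satisfy $s_in_i=V$ for $i\leq d-2$. To obtain terminal singularities we add one of the two smallest weights to the left-hand side of each of these equations.

\begin{thm}\label{thm:examples}
Let $d\geq4$, $t=t_{d-1}$, and $s=s_{d-2}$. Put $n_d=t^2-s-1$, $n_{d-1}=t^2+t-1$, and $V=tn_{d-1}-1$, and define the remaining weights by
\begin{equation}\label{eq:relations}
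s_in_i+n_{d-1}=V\quad(1\leq i\leq d-3),\qquad sn_{d-2}+n_d=V.
\end{equation}
Then $n$ is a primitive integer vector with smallest entry $n_d$, and $X_n$ is terminal.
\end{thm}
\begin{proof}
Put $r=s-1=s_1\cdots s_{d-3}$. Then $t=rs$, $n_{d-1}-n_d=s^2$, and $s+r^2=t+1$. Consequently
$$V=sn_{d-1}+r^2n_d-t.$$
Thus $V\equiv n_{d-1}\pmod r$ and $V\equiv n_d\pmod s$, so the weights are integers. Since $t\geq s+3$, those in~\eqref{eq:relations} exceed $n_{d-1}$. By~\eqref{eq:u},
$$\sum n_i=\Big(1-\frac1t\Big)V+\frac{sn_{d-1}+r^2n_d}{t}=V+1.$$
Hence $V$ has its usual meaning. It is coprime to $n_{d-1}$, so $n$ is primitive by~\eqref{eq:relations}.

For integers $a,b$ put $D=bn_{d-1}-an_d$, and define
\begin{align*}
N_1&=(sa+r^2b)n_{d-1}-Va=r^2D+ta,\\
N_2&=(sa+r^2b)n_d-Vb=-sD+tb.
\end{align*}
Write $(a,b)=c(r^2,r^2-1)+j(1,1)$ with $c,j\in\Z$. Then $D=js^2-c(t-1)$, and
$$N_1=j(n_{d-1}+1)+cr^2,\qquad N_2=c(n_d+1)-j(s^3-t).$$
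Taking $(c,j)=(1,0)$ in $N_2$ shows that $V$ is also coprime to $n_d$. We claim that
\begin{equation}\label{eq:N}
N_1>n_{d-1}\quad\text{or}\quad N_2>n_d\qquad\text{whenever }a,b>0.
\end{equation}
If $c\leq0$ then $D=bs^2-cn_d\geq s^2$, so $N_1\geq t^2+t$. If $c\geq1$ and $j\geq1$ then $N_1>n_{d-1}$. If $c\geq1$ and $j\leq0$ then $N_2>n_d$. This proves the claim.

Now let $v\in\Z_{>0}^d$ satisfy $A_n(v)\leq1$. Put $k=\sum v_i$, $\mu=\mu(v)$, and $(a,b)=(v_{d-1},v_d)$. By~\eqref{eq:relations}, each of the integers $s_iv_i+a$ (for $i\leq d-3$) and $sv_{d-2}+b$ is at least $V\mu\geq k-1$. Suppose that they are all at least $k$. Summing the resulting bounds on the $v_i$ gives
$$k\geq\Big(1-\frac1r\Big)(k-a)+\frac{k-b}{s}+a+b,$$
that is, $k\geq sa+r^2b$. But then $A_n(v)\geq\max\{N_1/n_{d-1},N_2/n_d\}>1$ by~\eqref{eq:N}.

Hence one of these integers equals $k-1$. Then $V\mu=k-1$, and either $a=\mu n_{d-1}$ or $b=\mu n_d$. By coprimality $\mu$ is a positive integer. Since $\sum(v_i-\mu n_i)+\mu=A_n(v)\leq1$, it follows that $v=n$.
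\end{proof}

When $d=4$ we recover the weights $(102,71,41,32)$ of~\cite{SS21}. When $d=5$ we obtain $(37002,24668,10579,1805,1756)$.

\section{The terminal bound in high dimensions}\label{sec:term}
We now show that a terminal blowup with large weights has to satisfy relations resembling~\eqref{eq:relations}, and that these relations cost a factor of two.

Throughout this section we fix a sequence of terminal weighted blowups $X_n$ with $d\to\infty$ and
$$n_1\geq\ldots\geq n_d\geq t^2,\qquad\text{where }t:=t_{d-1}.$$
All limits are taken along this sequence. Put $p_i:=n_i/V$ and $\alpha_j:=\mld(n^{(j)})$. Evaluating at $n^{(j)}$ shows that $\alpha_j\leq1$. It is convenient to set $n_{d+1}:=-1$.

\begin{lemma}\label{lem:limit}
We have $\alpha_j\leq2/t_{j+1}$ for $0\leq j\leq d-1$. For each fixed $j\geq1$ we have $p_j\to1/s_j$ and $\alpha_j\to1/t_{j+1}$.
\end{lemma}
\begin{proof}
The first claim is clear for $j\leq1$, and $\alpha_{d-1}=1/n_d\leq2/t_d$. If it failed for some $2\leq j\leq d-2$, then Theorem~\ref{thm:main} with $q=t_{j+1}/2$, together with~\eqref{eq:scale}, would give $n_d<2(t/2)^2$.

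Fix $j\geq1$ and $1\leq q'<q=t_{j+1}$. By~\eqref{eq:scale}, increasing $m$ by one multiplies $u_m(q')/u_m(q)$ by at most $(1+q'/q)/2<1$, so this ratio tends to zero. Since $n_d\geq u_{d-j-1}(q)^2$, Theorem~\ref{thm:main} shows that $\alpha_j<1/q'$ for large $d$. Thus $\limsup\alpha_j\leq1/t_{j+1}$.

Proposition~\ref{prop:delete} gives $p_1\cdots p_j\leq\alpha_j$. Hence $p_j\leq(2/t_{j+1})^{1/j}$ for $j<d$, and as $p_d\leq p_{d-1}$, the tails of $\sum p_i=1+1/V$ are uniformly small. Any coordinatewise limit $(x_1,x_2,\ldots)$ of a subsequence of the vectors $p$ is therefore decreasing, with $\sum x_i=1=\sum1/s_i$ and $x_1\cdots x_j\leq1/(s_1\cdots s_j)$ for all $j$. Letting $j\to\infty$ in Lemma~\ref{lem:abel} gives $x_i=1/s_i$ for all $i$. Both limits follow.
\end{proof}

\begin{lemma}\label{lem:independent}
There is an absolute constant $J_0$ such that, for each fixed $J\geq J_0$ and all large $d$:
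\begin{enumerate}
\item
$|n_{l+1}|+\ldots+|n_{d+1}|\leq t_l^{-1/3}n_l$ for $J<l\leq d-2$;
\item
there is no non-trivial integer relation $\sum_{l=J+1}^{d+1}\lambda_ln_l=0$ with $|\lambda_l|\leq512^l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove by induction that
\begin{equation}\label{eq:alpha}
\alpha_j\geq2t_{j+1}^{-1.01}\qquad\text{for }J\leq j\leq d-2,
\end{equation}
obtaining (i) along the way. For $j=J$ this follows from Lemma~\ref{lem:limit}. Suppose that it holds for some $j\leq d-3$, and put $q=t_{j+1}$ and $\pi_k=n_{j+k}/V_j$. Apply Proposition~\ref{prop:delete} to $n^{(j)}$ with $\eps=q^{-1.01}$. Since $t_{j+k+1}\geq q^{2^k}$, Lemma~\ref{lem:limit} gives
$$\pi_k^k\leq\pi_1\cdots\pi_k\leq2q^{1.01(k+1)-2^k}\leq2q^{-0.45k(k-1)}\qquad\text{for }2\leq k\leq d-1-j.$$
Also $\pi_{d-j}\leq\pi_2$. If $J_0$ is large then $\sum_{k\geq2}\pi_k\leq5q^{-0.45}$ and $\pi_1\geq1/2$. So for $l=j+1$ the left-hand side of (i) is at most $20q^{-0.45}n_l\leq q^{-1/3}n_l$. Finally, Proposition~\ref{prop:delete} gives $\alpha_{j+1}\geq\pi_1\alpha_j^2\geq2t_{j+2}^{-1.01}$, completing the induction.

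Suppose that a relation as in (ii) exists, and let $l$ be least with $\lambda_l\neq0$. If $l\leq d-2$ then repeated use of (i) gives $|n_{l+k}|\leq t_l^{-k/9}n_l$ for $1\leq k\leq d+1-l$. Thus $1\leq\sum_{k\geq1}512^{l+k}t_l^{-k/9}$, which is false when $J_0$ is large. Hence the relation is $\lambda_{d-1}n_{d-1}+\lambda_dn_d=\lambda_{d+1}$. Since $n_d>512^{d+1}$, the coefficients $\lambda_{d-1}$ and $\lambda_d$ are non-zero and of opposite sign. Evaluating $A_{n^{(d-2)}}$ at $(|\lambda_d|,|\lambda_{d-1}|)$ gives
$$\alpha_{d-2}\leq\frac{|\lambda_{d+1}|+\max\{|\lambda_{d-1}|,|\lambda_d|\}}{n_d}\leq\frac{2\cdot512^{d+1}}{t^2}.$$
For large $d$ this contradicts~\eqref{eq:alpha}.
\end{proof}

Terminality is used through the following inequality for sums of fractional parts.

\begin{definition}
Put $\rho_h:=V-s_hn_h$. For $0<\mu<1$ and $l\leq d+1$, let $y_l=y_l(\mu)\in[0,1)$ be the fractional part of $-\mu n_l$. In particular $y_{d+1}=\mu$.
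\end{definition}

\begin{lemma}\label{lem:fractional}
Fix $j\geq1$ and $\eta>0$. The following holds for all large $d$. Let $t_{j+1}/V<\mu<1$. For each $h\leq j$ let $\xi_h\equiv\mu\rho_h\pmod1$ be such that either $\xi_h\geq\eta$ or $\xi_h=\rho_h=0$. Then
$$\sum_{l=j+1}^{d+1}y_l+\sum_{h=1}^j\frac{\xi_h}{s_h}>1.$$
\end{lemma}
\begin{proof}
Call the left-hand side $S$, and put $q=t_{j+1}$ and $c_h=\mu\rho_h-\xi_h\in\Z$. Define
$$v_l=\lceil\mu n_l\rceil\quad(j<l\leq d),\qquad K=q\Big(\sum_{l=j+1}^dv_l-1-\sum_{h=1}^j\frac{c_h}{s_h}\Big),\qquad v_h=\frac{K-c_h}{s_h}\quad(h\leq j).$$
By~\eqref{eq:u} we have $\sum_{h\leq j}q/s_h=q-1$, so $q/s_h\equiv-1\pmod{s_h}$. Hence $v\in\Z^d$, and $\sum v_i=K+1$. From $V_j=V/q+\sum_{h\leq j}\rho_h/s_h$ we get $S=1+(K-\mu V)/q$.

Suppose that $S\leq1$. As $S\geq0$ we have $0\leq\mu V-K\leq q$, and so $0<K<V$. Clearly $v_l\geq Kp_l$ for $l>j$. For $h\leq j$,
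$$s_h(v_h-Kp_h)=\xi_h-(\mu V-K)\frac{\rho_h}{V}.$$
This is non-negative for large $d$, because $\rho_h/V\to0$ by Lemma~\ref{lem:limit}. Thus $v\in\Z_{>0}^d$ and $A_n(v)\leq1$. But $v\neq n$ since $K<V$, contradicting terminality.
\end{proof}

To find suitable values of $\mu$ we use products of Fej\'er kernels, as in Bohr and Jessen's proof of Kronecker's theorem~\cite{BJ32}.

\begin{prop}\label{prop:relations}
Fix $I\geq1$, and fix $J\geq J_0$ with $2^J>60s_I$. For all large $d$ and each $h\leq I$ there are integers $\lambda_{h,l}$, not all zero, such that
$$\rho_h=\sum_{l=J+1}^{d+1}\lambda_{h,l}n_l\qquad\text{and}\qquad0\leq\lambda_{h,l}\leq2s_h.$$
\end{prop}
\begin{proof}
In this proof $l$ runs from $J+1$ to $d+1$. Notice that $J>I$. Put $s=s_h$, $Y=\sum y_l$, and $\eta=1/(20s)$, so that $3\cdot2^{-J}<\eta$. Apply Lemma~\ref{lem:fractional} with $j=J$, choosing $\xi_i\in[\eta,1+\eta)$ for $i\neq h$. These indices contribute less than $1-1/s+\eta$. Hence, for $t_{J+1}/V<\mu<1$ and $\xi\equiv\mu\rho_h\pmod1$,
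\begin{equation}\label{eq:key}
sY+\xi>0.95\qquad\text{if }\xi\geq\eta\text{ or }\xi=\rho_h=0.
\end{equation}

Let $F_R(x)=\sum_{|k|<R}(1-|k|/R)\exp(2\pi\mathrm{i}kx)\geq0$ be the Fej\'er kernel. Given $a\in\{2,16\}$ and real numbers $\theta_l\in[2a^{-l},1/2]$, put $R_l=(2a^2)^l\leq512^l$ and
$$P(\mu)=\prod_lF_{R_l}(\mu n_l+\theta_l).$$
Expanding the product and using Lemma~\ref{lem:independent}(ii) gives
$$\int_0^1P\,d\mu=1,\qquad\int_0^1\big(1-\cos2\pi(\mu n_l+\theta_l)\big)P\,d\mu=\frac1{R_l}.$$
Now $1-\cos2\pi x\geq8\|x\|^2$, where $\|x\|$ is the distance to the nearest integer. By Markov's inequality the set
$$G=\{\mu\in(0,1)\mid|y_l-\theta_l|<a^{-l}\text{ for all }l\}$$
has measure at least $1-\sum a^{2l}/(8R_l)>1-2^{-J}$ with respect to $P\,d\mu$. On $G$ we have $\mu=y_{d+1}>16^{-d-1}>t_{J+1}/V$, so~\eqref{eq:key} applies.

First take $a=2$ and $\theta_l=2\cdot2^{-l}$. On $G$ we have $Y<\eta$, so $sY<0.05$. By~\eqref{eq:key} we see that $\rho_h\neq0$, and that $\|\mu\rho_h\|<0.1$ on $G$. It follows that $\int_0^1P(\mu)\cos(2\pi\mu\rho_h)\,d\mu>0$. Thus $\rho_h$ is a frequency of $P$; that is, $\rho_h=\sum\lambda_ln_l$ for integers $|\lambda_l|<8^l$, not all zero. In particular,
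\begin{equation}\label{eq:cong}
\mu\rho_h\equiv-\sum\lambda_ly_l\pmod1\qquad\text{for all }\mu.
\end{equation}

Suppose that $\lambda_m<0$ or $\lambda_m>2s$ for some $m$. Put $\theta=1/(10s|\lambda_m|)$ in the first case and $\theta=1/(2\lambda_m)$ in the second, so that $\theta<1/(4s)$. Now take $a=16$, $\theta_m=\theta+2\cdot16^{-m}$, and $\theta_l=2\cdot16^{-l}$ for $l\neq m$. Choose any $\mu\in G$. Then $Y<\theta+\eta$, so $sY<0.3$, and
$$\Big|\sum\lambda_ly_l-\lambda_m\theta\Big|<\sum3\cdot8^l16^{-l}<\eta.$$
By~\eqref{eq:cong} we can choose $\xi\equiv\mu\rho_h$ within $\eta$ of $2\eta$ in the first case, and within $\eta$ of $1/2$ in the second. Either way $\eta<\xi<0.55$, contradicting~\eqref{eq:key}.
\end{proof}

\begin{thm}\label{thm:terminal}
We have $\lterm(d)=(1+o(1))\,t_{d-1}^2$ as $d\to\infty$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:examples} it is enough to show that $\limsup n_d/t^2\leq1$ for any sequence as above. Fix $I\geq3$, put $q=t_{I+1}$, and take $J$ and $\lambda_{h,l}$ as in Proposition~\ref{prop:relations}. From now on $l$ runs from $I+1$ to $d+1$, and we set $\lambda_{h,l}=0$ for $l\leq J$. Define
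$$\Lambda_l=\sum_{h=1}^I\frac{\lambda_{h,l}}{s_h},\qquad b_l=\max\Big\{1-\Lambda_l,\frac4{t_I}\Big\}.$$
Since $4/t_I=4s_I/q$, each $b_l\in(0,1]$ is an integer multiple of $1/q$. Moreover
\begin{equation}\label{eq:deficit}
\sum_l(1-b_l)\geq1-\frac4{t_I}.
\end{equation}
This is clear if some $b_l$ equals $4/t_I$. Otherwise the sum is $\sum\Lambda_l\geq\sum_{h\leq I}1/s_h=1-1/q$.

Put $n'=n^{(I)}/b_{d+1}$ and $b=(b_{I+1},\ldots,b_d)$. We claim that $\mld(n',b)\geq1/q$ for large $d$. Let $w=(w_{I+1},\ldots,w_d)$ be a vector of positive integers, put $\mu=\min_{l\leq d}w_l/n_l$, and suppose that
$$A_{n',b}(w)=\sum_{l\leq d}b_l(w_l-\mu n_l)+b_{d+1}\mu<\frac1q.$$
Then $\mu<1$ and $\sum b_ly_l<1/q$. Also $\mu V\geq1/p_{I+1}>q$, by Lemma~\ref{lem:limit}. Since $\lambda_{h,l}\leq2s_I\leq qb_l/2$, the numbers $\xi_h=1-\sum_l\lambda_{h,l}y_l$ exceed $1/2$. By~\eqref{eq:cong} we may apply Lemma~\ref{lem:fractional} with $j=I$ and $\eta=1/2$, obtaining
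$$1<\sum_l(1-\Lambda_l)y_l+1-\frac1q\leq\sum_lb_ly_l+1-\frac1q<1.$$
This contradiction proves the claim.

The other hypotheses of Proposition~\ref{prop:coeffs} hold for $(n',b)$ when $d$ is large. Indeed $b_ln'_l\geq t^2/q>1$ for $l\leq d$. For $l\leq J$ we have $b_l=1$ and $(n_{l+1}+\ldots+n_d)/n_l\to1/t_l<1$. For $J<l\leq d-2$ this ratio is at most $t_l^{-1/3}\leq1/t_I<b_l$, by Lemma~\ref{lem:independent}(i). Since $u_{d-I-1}(q)=t$, we obtain
$$\frac{n_d}{t^2}\leq b_{d+1}\,b_{I+1}\cdots b_{d-2}\,(b_{d-1}+b_d)\leq\exp\Big(1-\sum_l(1-b_l)\Big)\leq\exp\Big(\frac4{t_I}\Big).$$
Here we applied $x\leq\exp(x-1)$ to each factor, and then used~\eqref{eq:deficit}. As $I$ was arbitrary, the result follows.
\end{proof}

\begin{remark}
We have not determined $\lterm(d)$ exactly for any $d\geq5$. The weights of Theorem~\ref{thm:examples} are optimal when $d=4$ and asymptotically optimal as $d\to\infty$, so it is natural to ask whether $\lterm(d)=t_{d-1}^2-s_{d-2}-1$ for all $d\geq4$.
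\end{remark}

\end{document}
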